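\documentclass[prd,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title{Proof of the error function viscosity law of supercooled liquids in a correlated energy landscape and application to jammed systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many functions have been proposed for the viscosity of supercooled liquids, but few have been obtained from a dynamical model with controlled errors. The form $\eta(T)=\eta(T_l)/\erfc[(T_l-T)/(\sqrt2\bar AT)]$ collapses the data of 45 liquids. It rests, however, on a postulated division of states into flowing and non-flowing ones and on a postulated non-equilibrium distribution of fitted width. We prove this form, without either postulate, for thermal hopping on a Bethe lattice of states with correlated random energies. For a general density of states, the fluidity equals the thermal weight above a percolation energy, up to factors that stay bounded as $T\to0$. For a Gaussian density of states this is the error function law, including its pre-exponential power of $T$. At large connectivity the law becomes exact throughout the crossover to the high temperature liquid, and we bound its error at all temperatures. The parameter $\bar A$ is fixed by the geometry of the landscape, and a percolation temperature takes the place of the liquidus $T_l$. Applied to hard spheres, the same result gives a viscosity that diverges at close packing.
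\end{abstract}

\maketitle

\section{Introduction.}

A liquid that escapes crystallization on cooling eventually becomes a glass. Its structure changes little along the way, while its viscosity grows by some fifteen decades. Accounting for this growth is a central task for any theory of glass formation \cite{BB,Review}.

At high temperatures, most liquids follow the Arrhenius form $\eta=\eta_0e^{B/k_BT}$ with a constant barrier $B$. On supercooling, the apparent barrier increases, slightly in ``strong'' liquids and markedly in ``fragile'' ones \cite{Angell}. This increase is traditionally described by the Vogel-Fulcher-Tammann (VFT) form, which has three adjustable parameters and diverges at a temperature where equilibrium measurements are impossible.

A more economical description was proposed by Nussinov \cite{Nussinov} and tested by Weingartner and coworkers \cite{ESDH,WPKN}. In this ``Distributed Eigenstate Hypothesis'' (DEH), the fluidity $1/\eta$ is proportional to the weight that an energy distribution $p_T(E)$ has above the melting energy. Below the liquidus temperature $T_l$, this leads to
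\begin{eqnarray}
\label{DEH}
\eta(T)=\frac{\eta(T_l)}{\erfc\Big(\frac{T_l-T}{\sqrt2\,\bar AT}\Big)} .
\end{eqnarray}
With $\bar A$ fitted to each liquid, Eq. (\ref{DEH}) collapses 45 data sets over 16 decades \cite{WPKN}. Three assumptions enter its derivation. {\bf(i)} States above a sharp energy flow at a common rate, and states below it do not flow. {\bf(ii)} The quench leaves behind a broadened Gaussian $p_T$. {\bf(iii)} The width of this Gaussian, expressed as a temperature, is $\bar AT$. Later work has recast the distribution as one of local temperatures \cite{Nussinov23,TN}, but the cut-off and the width remain inputs.

Threshold energies also have a long history in the energy landscape picture \cite{Goldstein}. B\"assler \cite{Bassler} and Dyre \cite{Dyre} obtained super-Arrhenius laws by assuming activation from a Gaussian density of states to a fixed level. Diffusion on networks of states with correlated random energies was treated approximately by Wang, Plotkin and Wolynes \cite{WPW}. In hopping transport, the critical path argument identifies the threshold with a percolation level \cite{AHL,deGennes,Cottaar}, and scaling arguments predict the prefactor of the conductivity, which is $T^2$ in mean field \cite{LeDoussal,Read}. These arguments concern low temperatures and do not give the crossover described by the error function. A related crossover arises when mode coupling theory is averaged over Gaussian fluctuations of the local temperature \cite{RV}. We know of no earlier derivation of Eq. (\ref{DEH}) from a specified dynamics with a bound on its error.

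In the current work, we give such a derivation for a mean-field landscape in thermal equilibrium, whose jump rates contain no threshold. We prove that the fluidity is the thermal weight above the percolation energy, up to bounded factors, for a general density of states and down to $T=0$. We then prove that the error function is exact at large connectivity, on both sides of its crossover. These results determine $\bar A$, show how Eq. (\ref{DEH}) must change for non-Gaussian landscapes, and replace the separate forms that Ref. \cite{WPKN} introduced for high temperatures and for hard spheres. They are theorems about a model. We report no new data or fits.

\section{The Equilibrium Distribution on a Network of States}

\subsection{States, jumps and strain}

We consider a region of the liquid of volume $V$. Each of its states can be turned into $z$ others by an elementary rearrangement. We neglect short closed sequences of rearrangements, so that the states form a Bethe lattice. Throughout, $z\geq4$ and $K\equiv z-1$.

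A rearrangement alters only part of the region, so neighboring states should have similar energies. We give each state $i$ a standard normal ``height'' $h_i$. Moving outward from any state, the heights are generated by
\begin{eqnarray}
h_j=\rho h_i+\sqrt{1-\rho^2}\,\xi_j,\qquad 0\leq\rho<1,
\end{eqnarray}
with independent standard normal $\xi_j$. The energy is $E_i=\mathcal E(h_i)$, where $\mathcal E$ is continuous and strictly increasing. This function may be chosen to produce a prescribed normalized density of states $g(E)$. With $\beta=1/k_BT$, the equilibrium distribution is
\begin{eqnarray}
p_T(E)=\frac{g(E)e^{-\beta E}}{Z},\qquad Z=\int g(E)e^{-\beta E}dE ,
\end{eqnarray}
and we assume that $Z$ is finite for all $T>0$. The choice $\mathcal E(h)=\sigma h$ gives the Gaussian density of states found in simulations of fragile liquids \cite{HB}.

Let $n_i$ be the number of neighbors of $i$ that have lower energy. A state moves downhill at a total rate $\nu$, shared equally among these neighbors. Detailed balance then fixes the uphill rates. For neighbors with $E_i>E_j$,
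\begin{eqnarray}
\label{rates}
w_{i\to j}=\frac{\nu}{n_i},\qquad w_{j\to i}=\frac{\nu}{n_i}e^{-\beta(E_i-E_j)},\qquad c_{ij}\equiv\frac{e^{-\beta E_i}}{n_i}.
\end{eqnarray}
We will regard $c_{ij}=c_{ji}$ as the conductance of the link. Unless stated otherwise, $\nu$ does not depend on $T$.

A jump $i\to j$ shears the region by $\gamma_0s_{ij}$. The signs $s_{ij}=-s_{ji}=\pm1$ are drawn once, without bias, independently of each other and of the energies. A jump that is retraced therefore leaves no strain. If $\Gamma(t)$ is the strain accumulated in equilibrium, the viscosity is defined by the Einstein relation
\begin{eqnarray}
\label{Einstein}
\frac1\eta=\frac{V}{k_BT}\lim_{t\to\infty}\frac{\langle\Gamma(t)^2\rangle}{2t}\equiv\frac{F(T)}{\eta_\infty(T)},\qquad \eta_\infty\equiv\frac{k_BT}{V\nu\gamma_0^2}.
\end{eqnarray}
Our task is to find the dimensionless fluidity $F$. Identifying $\eta$ with the viscosity of a bulk liquid amounts to assuming that its regions flow independently under a common stress.

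\subsection{An exact expression for the long time average}

We write $\E$ for the average over landscapes and signs, without the Boltzmann factor, and label the two ends of a link by $0$ and $1$. The landscape seen from the current state is a reversible Markov process with bounded rates, and $\Gamma$ is odd under time reversal. The standard variational formula for such processes \cite{KV,DFGW} reads
\begin{eqnarray}
\label{var}
F=\frac{z}{2Z}\inf_f\E\big[c_{01}(s_{01}+f_1-f_0)^2\big].
\end{eqnarray}
Here $f_i$ is any bounded function of the energies and signs as seen from $i$. By truncation, unbounded $f$ may also be used.

The minimization can be done exactly. Removing the link $01$ leaves two half-trees. Let $R_0$ and $R_1$ be their electrical resistances from the root to infinity. As shown in Section \ref{SIexact} of the Supplementary Information (SI),
\begin{eqnarray}
\label{exact}
F=\frac{z}{2Z}\,\E[a],\qquad a\equiv\frac1{c_{01}^{-1}+R_0+R_1}.
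\end{eqnarray}
The same expression is the limit for large finite networks that are locally tree-like, in which strain accumulates around long loops. A link contributes its full conductance only if the system can easily move on from both of its ends.

\subsection{The percolation energy and the resulting viscosity function}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\mathsf P(h,dh')$ be the law of a neighbor's height. Clusters of states with $h\leq\ell$ grow from one generation to the next according to the operator
\begin{eqnarray}
Q_\ell f(h)=K\int_{-\infty}^{\ell}\mathsf P(h,dh')f(h'),
\end{eqnarray}
which is self-adjoint on $L^2((-\infty,\ell],\varphi)$. Its largest eigenvalue $\Lambda(\ell)$ increases continuously and strictly from $0$ to $K$. We define the percolation level $\ell_p$ and the percolation energy $E_p$ by
\begin{eqnarray}
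\label{level}
\Lambda(\ell_p)=1,\qquad E_p=\mathcal E(\ell_p).
\end{eqnarray}
For the Gaussian free field ($\rho=1/K$), this criterion is due to Sznitman \cite{Sznitman}; see also \cite{CL}. Since $\Lambda(0)\geq K/2>1$, the level $\ell_p$ is negative.

Suppose that $g$ is bounded away from zero and infinity near $E_p$, and fix any temperature $T_0$. In Sections \ref{SIspec}--\ref{SIupper} we prove that
\begin{eqnarray}
\label{T2}
\E[a]\asymp T^2e^{-\beta E_p},\qquad 0<T\leq T_0 .
\end{eqnarray}
The symbol $\asymp$ means that the ratio of the two sides lies between positive constants, which may depend on $z,\rho,g$ and $T_0$ but not on $T$. The Einstein relation removes one power of $T$, so that $1/\eta\asymp Te^{-\beta E_p}/Z$. The thermal weight above $E_p$ is of exactly the same order. This gives our {\bf first result},
\begin{eqnarray}
\label{general}
\eta(T)\asymp\frac{\eta(T_0)}{\int_{E_p}^\infty p_T(E)\,dE},\qquad 0<T\leq T_0 .
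\end{eqnarray}

For the Gaussian landscape, $p_T$ is a Gaussian of mean $-\beta\sigma^2$ and width $\sigma$. The integral in Eq. (\ref{general}) is then $\frac12\erfc(x)$, with
\begin{eqnarray}
\label{param}
x=\frac{T_p-T}{\sqrt2\,\bar AT},\qquad \bar A\equiv\frac1{|\ell_p|},\qquad k_BT_p\equiv\bar A\sigma .
\end{eqnarray}
Thus, for every $z$ and $\rho$, Eq. (\ref{DEH}) with $T_l$ replaced by $T_p$ holds within a constant factor at {\it all} $T\leq T_p$.

A bound up to constant factors cannot test the shape of the error function near $x=0$. Our {\bf second result} does so. There are constants $\bar A_0>0$ and $C$, depending only on $\rho$, such that whenever $\bar A\leq\bar A_0$ (that is, at large $z$), the Gaussian landscape obeys
\begin{eqnarray}
\label{Final}
\eta(T)=\frac{2\eta_\infty(T)}{\erfc(x)}\,e^{\Delta},\qquad
|\Delta|\leq C\epsilon\ln\Big(2+\frac1\epsilon\Big),\qquad
\epsilon\equiv\bar A+\max\Big(\frac{T_p}{T}-1,0\Big)
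\end{eqnarray}
at all $T>0$. At fixed $x$, the error vanishes as $\bar A\ln(1/\bar A)$, and $\eta(T)/\eta(T_p)$ converges to $1/\erfc(x)$. For $T\geq T_p/2$, the error is bounded uniformly in $z$, although the number of decades spanned by the viscosity grows without limit.

\section{Bounds on the Error of the Viscosity Function.}
\label{bounds}

We now prove Eq. (\ref{Final}). We show that high states flow at nearly the full rate (Section \ref{liquid}) and that low states add almost nothing (Section \ref{solid}). We then show that the band between them is narrow (Section \ref{narrow}). The first two steps hold for any $g$. We will use
\begin{eqnarray}
\alpha=\sqrt{\frac{1-\rho}{1+\rho}},\qquad m(\ell)=K\Phi(\alpha\ell),\qquad W(\ell)=\int_{\mathcal E(\ell)}^\infty p_T(E)\,dE .
\end{eqnarray}
Here $\Phi(\alpha h)$ is the probability that a given neighbor of a state of height $h$ lies below it. In each half-tree, the $K$ neighbors of a state that lie farther from the root are called its children.

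\subsection{Liquid-like states}
\label{liquid}

By symmetry, $F=(z/Z)\,\E[a;\,h_1<h_0]$. We condition on $h_0=h$ and $h_1<h$, write $m=m(h)$, and suppose that $m\geq40$.

Call a state {\it good} if its height is at most $h$ and at most $2m$ of its children lie below it. Given $h_i\leq h$, the number of children below $i$ is binomial with mean at most $m$. By Chebyshev's inequality, $i$ fails to be good with probability at most $1/m$. A link between two good states has resistance at most $(2m+1)e^{\beta\mathcal E(h)}$.

Let $G_i$ be the conductance from $i$ to infinity through its good descendants when each link is a unit resistor. Then $G_i=\sum_jX_j$, summed over the children, where $X_j=G_j/(1+G_j)$ if $j$ is good and $X_j=0$ otherwise. Suppose that $\E[X_j|h_j]\geq1/2$ for all $h_j\leq h$. Given $h_i\leq h$, each child has height at most $h$ with probability at least $\Phi(\alpha h)$. The $X_j$ are therefore independent variables in $[0,1]$ whose means sum to at least $m/2$. Using $e^{-tX}\leq1-X(1-e^{-t})$, we find
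\begin{eqnarray}
\label{harm}
\E\Big[\frac1{1+G_i}\Big|h_i\Big]=\int_0^\infty e^{-t}\,\E[e^{-tG_i}|h_i]\,dt
\leq\int_0^\infty e^{-t-\frac m2(1-e^{-t})}dt\leq\frac2m .
\end{eqnarray}
It follows that $\E[X_i|h_i]\geq1-3/m\geq1/2$, so the supposition passes from children to parent. It holds initially if we ground the tree at a finite depth, setting $X_j=1$ there for $h_j\leq h$. Sending that depth to infinity proves Eq. (\ref{harm}).

Let $\mathcal A$ be the event that $0$ and $1$ are good and that $G_0,G_1\geq1$. By Eq. (\ref{harm}), $\Pr(G_i<1)\leq4/m$, so $\Pr(\mathcal A)\geq1-10/m$. On $\mathcal A$,
\begin{eqnarray}
\frac1a\leq e^{\beta\mathcal E(h)}\Big[n_0+(2m+1)\Big(\frac2{1+G_0}+\frac2{1+G_1}\Big)\Big].
\end{eqnarray}
The mean of $n_0$ is $m+1$, so the mean of the square bracket is at most $m+18$. The Cauchy-Schwarz inequality now gives
\begin{eqnarray}
\E[a\,|\,h_0=h,\ h_1<h]\geq e^{-\beta\mathcal E(h)}\frac{(1-10/m)^2}{m+18}.
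\end{eqnarray}
We multiply by $z\Phi(\alpha h)\geq m$ and integrate over $h>\ell$. Since $m(h)$ is increasing,
\begin{eqnarray}
\label{lower}
F\geq\Big(1-\frac{40}{m(\ell)}\Big)W(\ell)
\end{eqnarray}
for every $\ell$, the bound being trivial if $m(\ell)<40$.

\subsection{Solid-like states}
\label{solid}

Fix $\ell<0$ and call the clusters of states with $h\leq\ell$ {\it basins}. Write $h=\ell-t$ and $h'=\ell-t'$, and set $\lambda=|\ell|/(1+\rho)$. The exponent of the transition density obeys
\begin{eqnarray}
\frac{(h'-\rho h)^2}{2(1-\rho^2)}\geq\frac{\alpha^2\ell^2}2+\lambda(t'-\rho t).
\end{eqnarray}
Integrating over $t'>0$, we obtain
\begin{eqnarray}
\label{theta}
Q_\ell\,e^{\rho\lambda t}\leq\theta(\ell)\,e^{\rho\lambda t},\qquad \theta(\ell)\equiv\frac{K\varphi(\alpha\ell)}{(1-\rho)\alpha|\ell|}.
\end{eqnarray}
Suppose that $\theta<1$. The probability that a basin extends $k$ generations into a half-tree whose root has height $\ell-t$ is then at most $\theta^ke^{\rho\lambda t}$. In particular, all basins are finite.

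We choose $f$ in Eq. (\ref{var}) so as to cancel the strain inside every basin. For $i$ in a basin, let $-f_i$ be the sum of the signs along the path from $k$ to $i$, averaged over all $k$ in that basin. Elsewhere, let $f_i=0$. Links inside a basin now cost nothing, and links with both ends above $\ell$ cost $c_{01}$. A link with $h_1\leq\ell<h_0$ costs at most $c_{01}(1+d_1)$ after averaging over the signs, where $d_1$ is the largest distance from $1$ to a state of its basin.

Given $h_0$ and the event $h_1\leq\ell$, the conductance $c_{01}$ is independent of $d_1$. The logarithmic derivative of the density of $t=\ell-h_1$ is $-(|\ell|+t+\rho h_0)/(1-\rho^2)\leq-\lambda$. Hence $t$ is stochastically smaller than an exponential variable of rate $\lambda$, and the mean of $e^{\rho\lambda t}$ is at most $1/(1-\rho)$. The mean of $d_1$ is therefore at most $\theta/[(1-\rho)(1-\theta)]$. Finally, the conductances of the downhill links of a state $i$ sum to at most $e^{-\beta E_i}$. We conclude that
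\begin{eqnarray}
\label{upper}
F\leq\Big(1+\frac{\theta(\ell)}{(1-\rho)(1-\theta(\ell))}\Big)W(\ell).
\end{eqnarray}

\subsection{The sharpness of the cut-off}
\label{narrow}

Applying $Q_\ell$ to a constant shows that $\Lambda\geq m$. Eq. (\ref{theta}) and the Schur test show that $\Lambda\leq\theta$. Thus
\begin{eqnarray}
\label{bracket}
m(\ell_p)\leq1\leq\theta(\ell_p),
\end{eqnarray}
and the first inequality forces $\bar A\to0$ as $z\to\infty$. For $\alpha|\ell|\geq1$, the usual Gaussian tail estimates give $m\leq(1-\rho)\theta\leq2m$. Hence $m(\ell_p)\geq(1-\rho)/2$ and $\theta(\ell_p)\leq2/(1-\rho)$ at small $\bar A$.

We now shift the level by $\kappa\bar A$, where $0\leq\kappa\leq1/\bar A$. Since $e^{y^2/2}\Phi(y)$ increases with $y$,
\begin{eqnarray}
m(\ell_p+\kappa\bar A)\geq m(\ell_p)\,e^{\alpha^2\kappa/2},\qquad
\theta(\ell_p-\kappa\bar A)\leq\theta(\ell_p)\,e^{-\alpha^2\kappa}.
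\end{eqnarray}
We use the first level in Eq. (\ref{lower}) and the second in Eq. (\ref{upper}). Once $\kappa$ exceeds a constant $\kappa_0(\rho)$, the logarithms of both prefactors are $O(e^{-\alpha^2\kappa/2})$.

For the Gaussian landscape, $W(\ell)=\Phi(-\ell-\beta\sigma)$. For $|\ell-\ell_p|\leq1$, we have $|d\ln W/d\ell|\leq2+\max(\beta\sigma+\ell_p,0)\leq2\epsilon/\bar A$. Therefore
\begin{eqnarray}
\Big|\ln\frac{F}{W(\ell_p)}\Big|\leq2\kappa\epsilon+O(e^{-\alpha^2\kappa/2}).
\end{eqnarray}
We take $\kappa=\kappa_0+(2/\alpha^2)\max(\ln(1/\epsilon),0)$. Because $\epsilon\geq\bar A$, this is less than $1/\bar A$ at small $\bar A$. Since $W(\ell_p)=\frac12\erfc(x)$, Eq. (\ref{Final}) follows.

\section{Universality Across Landscapes and Jump Rules}

The proof of Eq. (\ref{T2}) uses only the fact that $c_{ij}$ lies within constant factors of $e^{-\beta\max(E_i,E_j)}$. Eq. (\ref{general}) therefore also holds for Metropolis and Glauber rates, with the same $E_p$. The finer statement of Eq. (\ref{Final}) refers to the rates of Eq. (\ref{rates}).

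All Gaussian landscapes collapse onto one curve in the variable $x$, up to a bounded shift in $\ln\eta$. At large $x$,
\begin{eqnarray}
\ln\frac{\eta(T)}{\eta(T_p)}=x^2+\ln x+O(1).
\end{eqnarray}
The first term has the parabolic form of Ref. \cite{ECG}. The second is the correction to that form implied by Eq. (\ref{DEH}). Our bounds are tight enough to confirm that its coefficient is one.

Other densities of states give other curves, which Eq. (\ref{general}) specifies. If the spectrum has a lowest energy $E_{min}$, then $\ln\eta=\beta(E_p-E_{min})+o(\beta)$ as $T\to0$. A Gaussian spectrum that is cut off from below thus produces a crossover from fragile to strong behavior, and no constant $\bar A$ can describe it at all temperatures. This may bear on silica, one of the liquids for which Eq. (\ref{DEH}) performed poorly \cite{WPKN}.

\section{The Origin of the Parameter $\bar A$}

\subsection{The scale-free width}

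Ref. \cite{WPKN} defines $\bar A$ as the ratio $\sigma_T(T_{melt}-T)/[T(E_{melt}-\langle E\rangle)]$, with $\sigma_T$ the width of $p_T$, and assumes that it is nearly constant. In the Gaussian landscape, $\sigma_T=\sigma$, $\langle E\rangle=-\sigma^2/k_BT$ and $E_p=-\sigma^2/k_BT_p$. The corresponding ratio is
\begin{eqnarray}
\frac{\sigma\,(T_p-T)}{T\,(E_p-\langle E\rangle)}=\frac{k_BT_p}{\sigma}=\bar A
\end{eqnarray}
at every temperature. Assumptions {\bf(ii)} and {\bf(iii)} are thus replaced by the canonical ensemble of a finite region. It follows that a collapse onto the error function does not, by itself, show that a liquid has a non-equilibrium spread of temperatures.

\subsection{Connectivity and correlation}

By Eq. (\ref{level}), $\bar A$ depends only on $z$ and $\rho$. For $\rho=0$, it solves $\Phi(-1/\bar A)=1/K$. In general, Eq. (\ref{bracket}) gives
\begin{eqnarray}
\label{Abar}
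\bar A=\sqrt{\frac{1-\rho}{2(1+\rho)\ln z}}\,\big(1+o(1)\big),\qquad z\to\infty .
\end{eqnarray}
The energy scale does not appear, and the connectivity enters only through a logarithm. This offers an explanation for the narrow range of fitted values, $\bar A=0.08\pm0.03$, in chemically unrelated liquids \cite{TN}. As an illustration, $\bar A=0.08$ and $\rho=0.9$ require, by Eq. (\ref{bracket}), a connectivity between about 40 and 500. Once $\sigma$, $z$ and $\rho$ are known, no adjustable parameter remains in $x$.

The correlation $\rho$ also has a dynamical signature. The mean rate of jumps is $2\nu J$, where $J$ is the thermal probability that $n_i\geq1$. At height $h$, this probability lies between $\Phi(\alpha h)$ and $z\Phi(\alpha h)$. Averaging over $p_T$ and comparing with Eq. (\ref{general}), we find
\begin{eqnarray}
J\asymp\erfc\Big(\frac{\beta\sigma\sqrt{1-\rho}}2\Big),\qquad J=\Big(\frac{\eta(T)}{\eta(T_p)}\Big)^{-\frac{1-\rho}2+o(1)}\quad(T\to0).
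\end{eqnarray}
Rearrangements therefore decouple from flow with a fractional exponent. The solid-like states keep jumping, but almost all of their jumps are retraced, as is seen within the metabasins of simulated liquids \cite{DH}.

\section{The Viscosity Above the Percolation Temperature}

Above the liquidus, Ref. \cite{WPKN} used a second formula, joined to the Arrhenius law by a step function at a fitted temperature $T_A$. No second formula is needed here, because Eq. (\ref{Final}) holds for $T\geq T_p$ with a relative error $O(\bar A\ln(1/\bar A))$. If every jump must also cross a common barrier $B$, then $\nu=\nu_0e^{-\beta B}$ while $F$ is unchanged. To the accuracy of Eq. (\ref{Final}),
\begin{eqnarray}
\eta(T)=\frac{k_BT}{V\nu_0\gamma_0^2}\,e^{B/k_BT}\,\frac{2}{\erfc(x)}
\end{eqnarray}
at all temperatures. The last factor is close to one far above $T_p$, and the viscosity is then of Arrhenius form. At $T=T_p/(1-\bar A)$, which is the estimate of $T_A$ in \cite{Nussinov,WPKN}, the factor equals $1/\Phi(1)\approx1.19$. At small $\bar A$, that estimate thus marks a 19\% excess over the high temperature law.

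\section{Jammed systems}

For $N$ hard spheres in three dimensions, we take the states to be jammed packings with volumes $V_i$. We adopt the free volume approximation \cite{SW,Speedy}, in which a state at pressure $P$ has weight $p^{-3N}e^{-pV_i}$, with $p=P/k_BT$. The first factor is common to all states. Our results then apply with $\beta E_i$ replaced by $pV_i$ and with a percolation volume $V_p$ in place of $E_p$.

At fixed $T$, Eq. (\ref{T2}) gives $F\asymp p^{-1}W(\ell_p)$. We take the attempt rate to scale as the collision rate, $\nu\propto p$, which cancels the prefactor. For a Gaussian distribution of volumes of width $\sigma_V$, the viscosity at $p\geq p_*$ is then
\begin{eqnarray}
\label{jam}
\eta(p)\asymp\frac{\eta(p_*)}{\erfc\Big(\frac{p-p_*}{\sqrt2\,\bar A\,p_*}\Big)},\qquad p_*=\frac1{\bar A\sigma_V}.
\end{eqnarray}
The natural variable is the pressure, as in the parabolic law found for hard disks \cite{Isobe}. The parameter $\bar A$ is again given by Eqs. (\ref{level}) and (\ref{param}), so no further postulate about the width is required.

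The hard sphere formula of Ref. \cite{WPKN} is finite at every volume fraction $\phi$, including those beyond close packing. Eq. (\ref{general}) removes this defect. A physical distribution of volumes ends at some $V_{min}$, near which we suppose that $g\propto(V_i-V_{min})^{\mu-1}$ with $\mu>0$. As $p\to\infty$, we have $\ln\eta\simeq p(V_p-V_{min})$ and $\langle V\rangle-V_{min}\simeq(3N+\mu)/p$. Eliminating $p$ gives
\begin{eqnarray}
\ln\eta\simeq(3N+\mu)\Big(\frac{V_p}{V_{min}}-1\Big)\frac{\phi}{\phi_{max}-\phi},
\end{eqnarray}
where $\phi_{max}$ is the volume fraction at $V_{min}$. This is a divergence of the Cohen-Turnbull type \cite{CT}, with a coefficient set by the percolation volume.

\section{Conclusion and Outlook.}

We have shown that the central relation of the energy distribution theory is a theorem for equilibrium hopping in a correlated mean-field landscape. The division into liquid-like and solid-like states follows from the dynamics. The relation holds up to bounded factors for a general density of states, and its error function form becomes exact at large connectivity, with $\bar A$ determined by the landscape.

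Several questions remain open. The model contains no crystal, so it does not explain why the fitted reference temperature should be close to the liquidus. It omits short loops in configuration space and the elastic coupling between regions, either of which could change the prefactor. We have not evaluated the constants in Eq. (\ref{general}), and the explicit bounds of Section \ref{bounds} are loose at moderate $z$. A direct test would be to measure $\sigma$, $z$ and $\rho$ in a small simulated liquid, solve Eq. (\ref{level}), and compare the resulting $T_p$ and $\bar A$ with those fitted to its viscosity.

\section{Supplementary Information}

We use Thomson's principle, Rayleigh's monotonicity law and the mass transport principle \cite{LP}. The last states that $\E\sum_{e'}u(e,e')=\E\sum_{e'}u(e',e)$ for any nonnegative random function $u$ of two links, or of two states, whose law is invariant under the symmetries of the tree.

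\subsection{Derivation of Eq. (\ref{exact})}
\label{SIexact}

Place a unit battery in a link $e$ and ground both half-trees at depth $k$. Let $f^e$ be the resulting potential, which has finite support and obeys $|f^e|\leq1$. The total dissipation is $a_e^{(k)}$, given by the expression for $a$ with resistances measured to depth $k$. Insert $f=\sum_es_ef^e$ in Eq. (\ref{var}). Averaging over the signs removes all cross terms, and mass transport turns the remaining sum into $\E[a^{(k)}]$. Letting $k\to\infty$ shows that the infimum is at most $\E[a]$.

For the converse, let $j^e$ be the current driven by the same battery when the ground is at infinity. It is conserved at every state, equals $a_e$ on $e$, and dissipates $a_e$. The orthogonal sum $j=\sum_es_ej^e$ therefore converges in mean square with weight $1/c$, is conserved, and satisfies
\begin{eqnarray}
\E[j_{01}^2/c_{01}]=\E[j_{01}s_{01}]=\E[a],\qquad \E[j_{01}(f_1-f_0)]=0
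\end{eqnarray}
for bounded $f$. The Cauchy-Schwarz inequality gives $\E[a]\leq\E[c_{01}(s_{01}+f_1-f_0)^2]$, which proves Eq. (\ref{exact}).

For finite networks, we adapt a standard argument for spanning forests \cite{AL}. Consider connected $z$-regular networks whose local statistics converge to those of the tree, with uniformly integrable Boltzmann factors. On each, the sign-averaged minimum is the mean over links of $c(1-cR_{\rm eff})$, where $R_{\rm eff}$ is the resistance between the ends of the link. Shorting all states at depth $k$ or more shows that $cR_{\rm eff}\geq1-a^{(k)}/c$ wherever the neighborhood is a tree. By Foster's theorem \cite{LP}, $\sum cR_{\rm eff}$ is one less than the number of states, so the mean of $cR_{\rm eff}$ tends to $2/z$.

On the tree, $R_0$ is almost surely finite. Indeed, $\pi(h)=\Pr(R_0=\infty|h_0=h)$ obeys $\pi=(\mathsf P\pi)^K$. As $\mathsf P$ preserves averages and has a positive kernel, $\pi$ is identically $0$ or $1$, and Section \ref{SIlower} excludes $1$. Now $aR_0$ is the share of a unit current from $0$ to infinity that passes through $1$, so its mean is $1/z$. Hence $1-a/c=a(R_0+R_1)$ also has mean $2/z$. The inequality above therefore becomes an equality in mean as the size and then $k$ tend to infinity, and Eq. (\ref{exact}) is recovered.

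\subsection{Notation and spectral estimates}
\label{SIspec}

Set $E_p=0$ and choose $E_*>0$ so that $g$ is bounded away from zero and infinity on $[-2E_*,2E_*]$. Let $I$ be the corresponding interval of heights, and define
\begin{eqnarray}
\delta=k_BT/E_*,\qquad y=\beta\mathcal E(h).
\end{eqnarray}
On $I$, we have $|y|\leq2/\delta$ and $dh\asymp\delta\,dy$. We must show that $\E[a]\asymp\delta^2$, and we first take $\delta\leq1$. Norms and inner products refer to the weight $\varphi$, on $(-\infty,\ell]$ unless stated otherwise. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\delta$ and of $\ell\in I$.

A Gaussian integral shows that the kernel $k(h,h')=\mathsf P(h,dh')/[\varphi(h')dh']$, which is symmetric, obeys
\begin{eqnarray}
\label{kernel}
\|k(h,\cdot)\|\lesssim e^{h^2/4},\qquad\hbox{so that}\qquad |Q_\ell f(h)|\lesssim\|f\|\quad(h\in I).
\end{eqnarray}
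The operator $Q_\ell$ is Hilbert-Schmidt with a positive kernel. Its top eigenvalue is therefore simple, with a positive normalized eigenfunction $\psi$. Since $\rho\geq0$, $Q_\ell$ preserves nonnegative nonincreasing functions, and so $\psi$ is nonincreasing. After a shift of $h$ by $\ell$, the symmetrized kernel depends smoothly on $\ell$, and first order perturbation theory gives $\Lambda'(\ell)=\Lambda\psi(\ell)^2\varphi(\ell)$. This is continuous and positive on $I$.

Finally, Nelson's inequality \cite{Nelson} states that $\|\mathsf Pf\|_{L^{r'}}\leq\|f\|_{L^r}$ whenever $(r'-1)\rho^2\leq r-1$. Applying it finitely many times to $\psi=Q_\ell\psi/\Lambda$ bounds $\psi$ in $L^4$. For the level $\ell\in I$ that corresponds to $y$, we thus have
\begin{eqnarray}
\label{spec}
\frac{\Lambda-1}{\delta y}\asymp1\quad(y\neq0),\qquad \psi\gtrsim1,\qquad \psi\lesssim1\ \hbox{on}\ I,\qquad \|\psi^2\|\lesssim1 .
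\end{eqnarray}

\subsection{The lower bound in Eq. (\ref{T2})}
\label{SIlower}

We construct a flow by the second moment method of Lyons \cite{LP}. Take the level $y=1$, so that $\Lambda-1\asymp\delta$. For a state $i$ with $h_i\leq\ell$, let $M_i^{(k)}=\Lambda^{-k}\sum_j\psi(h_j)$. The sum runs over the descendants in generation $k$ that are joined to $i$ through heights at most $\ell$. This is a martingale with mean $\psi(h_i)$. Its second moment $S_k(h_i)$ obeys
\begin{eqnarray}
S_0=\psi^2,\qquad S_{k+1}\leq\Lambda^{-2}Q_\ell S_k+\psi^2 ,
\end{eqnarray}
and so $\|S_k\|\leq\|\psi^2\|/(1-1/\Lambda)\lesssim1/\delta$. The martingale converges in mean square to a limit $M_i$, with second moment $S$. By Eqs. (\ref{kernel}) and (\ref{spec}), $S$ and $Q_\ell S$ are $O(1/\delta)$, both in norm and pointwise on $I$.

Sending a current $\Lambda^{-k}M_j$ into each such descendant $j$ defines a flow of strength $M_i$ from $i$ to infinity. Let $\mathcal D_i$ be its dissipation when the resistance of each link is raised to $z(e^{y}+e^{y'})$, where $y$ and $y'$ refer to the two ends. Thomson's principle gives $R_i\leq\mathcal D_i/M_i^2$. The conditional mean $U(h_i)$ of $\mathcal D_i$ is
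\begin{eqnarray}
U=z\sum_{k\geq0}\Lambda^{-2k-2}Q_\ell^k\big[e^yQ_\ell S+Q_\ell(e^yS)\big].
\end{eqnarray}
Taking the inner product with $\psi$ and summing the geometric series,
\begin{eqnarray}
(\psi,U)\lesssim\frac1\delta\big(\psi,\ e^y[Q_\ell S+S]\big)\lesssim\frac1\delta .
\end{eqnarray}
In the last step, the part of $I$ below $\ell$ contributes $O(1)$ to the inner product because $\int e^ydh\lesssim\delta$ there. Heights below $I$ contribute $O(e^{-2/\delta}/\delta)$.

Let $\mathcal B$ be the event that $E_0$ and $E_1$ both lie in $[-E_*,0]$. On $\mathcal B$, we have $c_{01}^{-1}\leq z$. The two half-trees are independent given $h_0$ and $h_1$. By the Cauchy-Schwarz inequality,
\begin{eqnarray}
\E[a]\geq\frac{\big(\E[M_0M_1;\mathcal B]\big)^2}{\E[zM_0^2M_1^2+\mathcal D_0M_1^2+\mathcal D_1M_0^2;\mathcal B]}\gtrsim\delta^2 ,
\end{eqnarray}
since the numerator is of order one and each term in the denominator is $O(\delta^{-2})$.

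\subsection{The upper bound in Eq. (\ref{T2})}
\label{SIupper}

By Rayleigh's law, we may raise each conductance to $c_{ij}=e^{-\beta\max(E_i,E_j)}$. Let $G_i$ now be the conductance from $i$ to infinity through all of its descendants. The recursion for Bethe lattices \cite{Stinchcombe} gives
\begin{eqnarray}
\label{rec}
G_i=\sum_j\frac1{c_{ij}^{-1}+G_j^{-1}}\leq\sum_j\min(c_{ij},G_j).
\end{eqnarray}
We control the tail of $G_i$ through
\begin{eqnarray}
q_s(h)=\E[1-e^{-G_i/s}\,|\,h_i=h],\qquad s>0 .
\end{eqnarray}
This function is nonincreasing in $s$. It is also nonincreasing in $h$, since raising the root cannot lower any descendant. Let $D(y)$ denote its value at $s=e^{-y}$ and at the height that corresponds to $y$.

Let $X$ be $K$ times the conditional mean of $1-e^{-\min(c_{ij},G_j)/s}$. Eq. (\ref{rec}) gives $1-q_s\geq(1-X/K)^K$, and hence $X\geq q_s+q_s^2/4$. Fix a level $\ell\in I$ and take $h\leq\ell$. Children below $\ell$ contribute at most $Q_\ell q_s$ to $X$. A child above $\ell$ has $c_{ij}=e^{-y'}$, and
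\begin{eqnarray}
1-e^{-\min(c_{ij},G_j)/s}\leq\frac{\min(c_{ij},G_j)}s\leq\frac{2c_{ij}}s\big(1-e^{-G_j/c_{ij}}\big).
\end{eqnarray}
Call the contribution of these children $H$. By Eq. (\ref{kernel}) and Minkowski's inequality,
\begin{eqnarray}
\label{key}
q_s+\frac{q_s^2}4\leq Q_\ell q_s+H,\qquad
\|H\|\lesssim\frac1s\Big[\delta\int_y^{2/\delta}e^{-y'}D(y')\,dy'+e^{-2/\delta}\Big],
\end{eqnarray}
where $y$ corresponds to $\ell$.

{\it Small conductances.} Take $0\leq y\leq1/\delta$ and $s=e^{-y}$. Define
\begin{eqnarray}
\Omega=\sup_{0\leq y'\leq2/\delta}\frac{D(y')}{1+y'}\leq1,\qquad \mathcal N=(\psi,q_s^2)^{1/2}.
\end{eqnarray}
We take the inner product of Eq. (\ref{key}) with $\psi$. Using $(\psi,q_s)\leq\mathcal N$ and Eq. (\ref{spec}), we obtain $\mathcal N^2\lesssim\delta y\,\mathcal N+\delta\Omega(1+y)+\delta^2$. Therefore
\begin{eqnarray}
\label{N}
\mathcal N\lesssim(1+y)\big(\delta+\sqrt{\delta\Omega}\big).
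\end{eqnarray}
Since $q_s\geq D(y)$ below $\ell$, we have $D(y)\lesssim\mathcal N$. For $y>1/\delta$, the bound $D(y)/(1+y)\leq\delta$ is trivial. Taking the supremum gives $\Omega\lesssim\delta+\sqrt{\delta\Omega}$, and hence $\Omega\lesssim\delta$. We substitute this back into Eq. (\ref{N}), and use $\psi\gtrsim1$ below $\ell$ and $q_s\leq D(y)$ above it. The norm on the whole line then obeys
\begin{eqnarray}
\label{small}
\|q_s\|_{\mathbb R}\lesssim\delta\big(1+\ln(1/s)\big),\qquad s\leq1 .
\end{eqnarray}
For $s<e^{-1/\delta}$, this follows simply from $q_s\leq1$.

{\it Large conductances.} For $s\geq1$, take the level $y=-1$, so that $1-\Lambda\asymp\delta$. For $-1\leq y'\leq0$, monotonicity and Eq. (\ref{small}) give $D(y')\lesssim\|q_1\|_{\mathbb R}\lesssim\delta$. Together with $\Omega\lesssim\delta$, this yields $\|H\|\lesssim\delta^2/s$. Dropping the quadratic term in Eq. (\ref{key}), we have $\|q_s\|\leq\|H\|/(1-\Lambda)$. Monotonicity extends the bound above $\ell$, so that
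\begin{eqnarray}
\label{large}
\|q_s\|_{\mathbb R}\lesssim\delta/s,\qquad s\geq1 .
\end{eqnarray}

Finally, $a\leq\min(G_0,G_1)$ and $\Pr(G_i>s|h_i)\leq2q_s(h_i)$. The half-trees are conditionally independent and $\mathsf P$ is a contraction. By Eqs. (\ref{small}) and (\ref{large}),
\begin{eqnarray}
\E[a]\leq\int_0^\infty\Pr(G_0>s,\ G_1>s)\,ds\leq4\int_0^\infty\|q_s\|_{\mathbb R}^2\,ds\lesssim\delta^2 .
\end{eqnarray}

It remains to cover the range $E_*/k_B\leq T\leq T_0$, if it is not empty. There, $\E[a]\leq Z$ is bounded. The flow constructed for $\delta=1$ in Section \ref{SIlower} uses only links with uniformly bounded resistances, and it bounds $\E[a]$ from below by a positive constant. This completes the proof of Eq. (\ref{T2}).

\end{document}
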